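\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mw}{\mathsf{w}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\hX}{\widehat{X}}
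\newcommand{\di}{\mathrm{d}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Pathwise dynamics for controlled diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the classes of controls over which the solution of an It\^o equation with controlled diffusion coefficient depends continuously on the control, outside a single null set.

The answer is Gaussian. A compact class of square-integrable controls is admissible if and only if the isonormal process is sample continuous on it. The condition is sufficient for all Lipschitz systems whose diffusion coefficient is of class $C^{1+\beta}$ with $\beta>1/2$, and it is necessary for each nondegenerate one. It involves no regularity of the controls in time, and controls that act only on the drift are unrestricted. Likewise, the states of all Lipschitz systems are almost surely bounded over the class if and only if the isonormal process is.

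The smoothness threshold $3/2$ lies below that of rough path theory and cannot be lowered. For every $\beta<1/2$, continuity fails for a system in which only the drift is controlled.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$. An \emph{input} $\theta=(x,u,v)$ consists of an initial point $x\in\R^m$, a square-integrable control $u$, and an integrable control $v$ that acts only on the drift. Its \emph{state} is the solution of
\begin{equation}\label{eq:SDE}
X^\theta_t=x+\int_0^t b(s,X^\theta_s,u_s,v_s)\dint s+\int_0^t\sigma(s,X^\theta_s,u_s)\dint W_s .
\end{equation}
It\^o's theory provides $X^\theta$ outside a null set that depends on $\theta$. Pathwise stochastic control \cite{DB,LS,BM,Rogers} optimizes over the controls after the path of $W$ has been revealed, and so it needs all the states at once.

When $\sigma$ depends on the control, the pathwise problem is known to degenerate. Already for $\di X=u\dint W$, the supremum of $X_T$ over step functions with $|u|\le1$ is the total variation of $W$. Diehl, Friz and Gassiat \cite[Remark~13]{DFG} observed that $u$ must therefore be confined to a class $\cU$ that is bounded in a suitable sense. The question is which classes will do. The available answers \cite{AC,CCI} are sufficient conditions on the time regularity of the controls. We give a necessary and sufficient condition, and we identify the smoothness of $\sigma$ that it requires.

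Suppose that the actions lie in $\R^\ell$, and let $\mG$ be the isonormal Gaussian process on $L^2([0,T];\R^\ell)$. Following Dudley \cite{Dudley}, a compact subset $\cU$ of this space is \emph{Gaussian bounded} if $\mG$ has a bounded version on $\cU$, and \emph{Gaussian continuous} if it has a continuous one. By Talagrand's theorem \cite{Tal87}, both are properties of the $L^2$-metric on $\cU$. They concern equations whose coefficients do not depend on the state. We show that they also decide the nonlinear problem.

\subsection{Main results}

Let $\cU\subset L^2([0,T];\R^\ell)$ be a compact class of deterministic controls, and let $\cV$ be the space of all deterministic integrable drift controls. A \emph{system} is a pair $(b,\sigma)$ satisfying the Lipschitz conditions of Definition~\ref{def:system}. It is \emph{of class $C^{1+\beta}$} if the state derivative of $\sigma$ is $\beta$-H\"older in the state and Lipschitz in the action.

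\begin{enumerate}[label=(\roman*)]
\item \textit{The states of every system are almost surely bounded over every bounded countable subset of $\R^m\times\cU\times\cV$ if and only if $\cU$ is Gaussian bounded. In that case the supremum has moments of all orders} (Theorem~\ref{thm:bounded} and Proposition~\ref{prop:GBnecessary}).
\item \textit{If $\cU$ is Gaussian continuous and the system is of class $C^{1+\beta}$ with $\beta>1/2$, then $\theta\mapsto X^\theta$ has a version $\hX$ that is continuous from $\R^m\times\cU\times\cV$ to $C([0,T];\R^m)$. Substituting predictable controls into $\hX$ gives the corresponding It\^o solutions} (Theorem~\ref{thm:version}).
\item \textit{Conversely, if $u\mapsto X^{x,u,v}$ has a continuous version on $\cU$ for one pair $(x,v)$ and one system of class $C^{1+\beta}$ with $|\sigma(t,y,a)-\sigma(t,y,a')|\ge c_0|a-a'|$, $c_0>0$, then $\cU$ is Gaussian continuous} (Theorem~\ref{thm:converse}).
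\item \textit{For every $\beta\in(0,1/2)$, there is a system of class $C^{1+\beta}$ with uncontrolled diffusion coefficient for which every version of $(x,v)\mapsto X^{x,v}$ is almost surely discontinuous} (Theorem~\ref{thm:sharp}).
\end{enumerate}

Assertions (ii) and (iii) form the announced characterization. The modulus of continuity in (ii) is bounded by the chaining functional that controls the modulus of $\mG$ (Theorem~\ref{thm:modulus}). The estimates behind (i) and (ii) also hold for predictable controls and for infinite-dimensional actions, which covers classes of feedback coefficients (Example~\ref{ex:feedback}).

\subsection{Key observation}

Gaussian chaining does not apply to the states directly, because their increments $X^\theta-X^{\theta'}$ can have lognormal tails. Nor does it apply directly to the martingales $\int\sigma(s,X^\theta_s,u_s)\dint W_s$, because the size of the family of integrands depends on the unknown states.

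We chain instead through auxiliary martingales that are fixed in advance. Consider equations
\[
Y^i=A^i+\int_0^\cdot G^i_s(Y^i_s)\dint W_s,\qquad i\in I,
\]
where the $A^i$ have uniformly bounded variation and the $G^i$ are $\beta$-H\"older in space. At level $n$, we use the solutions of
\[
M=\int_0^\cdot \widetilde G^j_s\big(\mc(s)+M_s\big)\dint W_s .
\]
Here $j$ runs through a net of $I$, $\widetilde G^j$ is a mollification of $G^j$, and $\mc$ runs through a finite list of step processes. Given $i$ and the sample point, we let $\mc$ jump whenever $\mc+M$ has moved a distance of order $\eps$ away from $Y^i$. The finer levels of the chain show that $Y^i-M$ behaves at this resolution like a path of bounded variation, so $O(1/\eps)$ jumps suffice.

Thus, up to a logarithm, $1/\eps$ bits describe the state to precision $\eps$, and hence the integrand to precision $\eps^\beta$. Each level costs about $\eps^{\beta-1/2}$, which is summable when $\beta>1/2$. This gives the maximal inequality of Theorem~\ref{thm:max}. Continuity follows by applying it to difference quotients of states. Their diffusion coefficient contains $D\sigma$, which accounts for the exponent $3/2$.

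\subsection{Relation to existing work}

Pathwise control goes back to Davis and Burstein \cite{DB} and Lions and Souganidis \cite{LS}; see also \cite{BM,Rogers}. Diehl, Friz and Gassiat \cite{DFG} formulate it with rough paths, for an uncontrolled diffusion coefficient that in the Brownian case has more than two derivatives.

The closest results are those of Allan and Cohen \cite{AC}. They allow the control to enter a coefficient $\sigma\in C_b^3$, provided that it has finite $q$-variation for some $q<3/2$. Cass, Crisan and Iannucci \cite{CCI} extend this framework to rougher signals and to fractionally differentiable controls, which for a Brownian driver are H\"older continuous of order greater than $2/3$. See \cite[Remark~3.4]{BDFF} for a recent account of the restriction. These works treat general rough drivers and develop dynamic programming for penalized problems, neither of which we do. For Brownian noise, we replace their conditions on the controls by an exact one, and reduce the number of derivatives to any number above $3/2$.

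Continuity in a finite-dimensional parameter is a classical consequence of Kolmogorov's criterion \cite{Kunita}; see \cite{Scheutzow} for chaining methods for stochastic flows. Ledoux, Lyons and Qian \cite{LLQ} construct rough paths over Banach-valued Wiener processes under a condition on the tensor norm. Maximal inequalities for families of martingales are given in \cite{Nishiyama,vdVvZ,CvW}. They assume a bound on the distances between the integrands, and in our setting such a bound is what has to be proved.

Our proof uses generic chaining \cite{Tal14} and three further known ideas. Covering by predictable processes, with the covering element chosen after the path is seen, comes from the sequential complexities of Rakhlin, Sridharan and Tewari \cite{RST}. Indexing such processes by the times of their corrections follows Ben-David, P\'al and Shalev-Shwartz \cite{BPS}. The logarithmic coordinates of Section~\ref{sec:linear} are a variant of Khasminskii's \cite{Khas}. The example in (iv) is in the spirit of Davie's nonuniqueness examples \cite{Davie}; here the coefficient is fixed, and only the drift control is fitted to the Brownian path.

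\subsection{Structure of paper}

Section~\ref{sec:2} introduces the control classes and the systems. Section~\ref{sec:3} proves the maximal inequality (Theorem~\ref{thm:max}) and its extension to linear growth (Corollary~\ref{cor:linear}). Section~\ref{sec:4} deduces boundedness and continuity of the state map. Section~\ref{sec:5} proves necessity of the Gaussian conditions and sharpness of the exponent. Section~\ref{sec:6} summarizes what is and is not settled.

\subsection{Notation and conventions}

All processes live on a filtered probability space $(\Omega,\cF,(\cF_t),P)$ satisfying the usual conditions, for which $W$ is a Brownian motion. Euclidean and Frobenius norms are written $|\cdot|$, and $\jb z=(1+|z|^2)^{1/2}$. For a function $f$, we write $\|f\|_\infty$ for its supremum norm, $[f]_\beta$ for its $\beta$-H\"older seminorm, and $\|f\|_\beta=\|f\|_\infty+[f]_\beta$. The total variation of a path $A$ is $\TV(A)$. For $M=\int H\dint W$, we put $[M]_t=\int_0^t|H_s|^2\dint s$. Index sets are nonempty, and $f\lesssim g$ means $f\le Cg$ for a deterministic constant $C$.

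\section{Control classes and systems}\label{sec:2}

This section gives the metric form of the Gaussian conditions and states the assumptions on the coefficients.

\subsection{The chaining functional}

Let $(I,\rho)$ be a pseudometric space. A sequence of nonempty sets $I_n\subset I$ is \emph{admissible} if $|I_0|=1$ and $|I_n|\le2^{2^n}$. Talagrand's functional is
\[
\gamma_2(I,\rho)=\inf\,\sup_{i\in I}\sum_{n\ge0}2^{n/2}\rho(i,I_n),
\]
with the infimum taken over admissible sequences. Using singletons below level $n$, and $I$ itself from level $n$ on, gives
\begin{equation}\label{eq:finite}
\gamma_2(I,\rho)\le3\cdot2^{n/2}\diam I\qquad\text{if }n\ge1\text{ and }|I|\le2^{2^n}.
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $\phi^l:I\to I^l$ be at most four maps into pseudometric spaces $(I^l,\rho^l)$. If $\rho(i,j)\le\sum_l\rho^l(\phi^li,\phi^lj)$ for all $i,j\in I$, then $\gamma_2(I,\rho)\le9\sum_l\gamma_2(I^l,\rho^l)$.
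\end{lemma}

\begin{proof}
Take admissible sequences $(I^l_n)_n$. Partition $I$ according to the tuple of nearest points to $\phi^li$ in $I^l_n$, breaking ties by a fixed rule. There are at most $2^{2^{n+2}}$ classes. Choosing one point in each gives a set $I_{n+2}$ with $\rho(i,I_{n+2})\le2\sum_l\rho^l(\phi^li,I^l_n)$. The set $I_2$ is a singleton. Put $I_0=I_1=I_2$ and sum over the levels.
\end{proof}

For a subset $F$ of a Hilbert space with isonormal process $\mG$, the \emph{Gaussian width} $\mw(F)$ is the supremum of $E[\max_{u\in F'}\mG(u)]$ over finite $F'\subset F$. We use three classical facts; see \cite{LT,Tal14}.
\begin{enumerate}[label=(G\arabic*)]
\item \emph{Concentration.} A countable centered Gaussian family is either a.s.\ bounded or a.s.\ unbounded. In the first case, if all variances are at most $s^2$, its supremum $S$ is integrable and $P[\pm(S-E[S])>r]\le e^{-r^2/(2s^2)}$ for $r>0$.
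\item \emph{Sudakov--Fernique inequality.} If two finite centered Gaussian families satisfy $E|\xi_i-\xi_j|^2\le E|\xi'_i-\xi'_j|^2$ for all $i,j$, then $E[\max_i\xi_i]\le E[\max_i\xi'_i]$.
\item \emph{Majorizing measure theorem.} For subsets $F$ of a Hilbert space, $\gamma_2(F,\|\cdot\|)$ and $\mw(F)$ are comparable up to a universal constant.
\end{enumerate}

\subsection{Controls and Gaussian classes}

The action space $\mA$ is a closed subset of a separable Banach space with norm $|\cdot|$. A \emph{diffusion control} is a predictable $\mA$-valued process $u$, and a \emph{drift control} is a predictable $\R^{\ell'}$-valued process $v$, for which
\[
\|u\|_2=\esssup_\omega\Big(\int_0^T|u_t|^2\dint t\Big)^{1/2}\qquad\text{and}\qquad\|v\|_1=\esssup_\omega\int_0^T|v_t|\dint t
\]
are finite. Inputs $\theta=(x,u,v)$, with $x\in\R^m$, carry the norm $\|\theta\|=|x|+\|u\|_2+\|v\|_1$. The deterministic drift controls form the space $\cV=L^1([0,T];\R^{\ell'})$.

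\begin{definition}\label{def:GC}
For a class $\cU$ of diffusion controls and $\eta>0$, let
\[
\gamma_\cU=\gamma_2(\cU,\|\cdot\|_2),\qquad\gamma_\cU(\eta)=\gamma_2(\cU,\|\cdot\|_2\wedge\eta).
\]
The class is \emph{Gaussian bounded} if $\gamma_\cU<\infty$, and \emph{Gaussian continuous} if $\gamma_\cU(\eta)\to0$ as $\eta\to0$.
\end{definition}

For deterministic controls in $\R^\ell$, the first notion agrees with that of the introduction by (G1) and (G3). The next lemma, which is standard, treats the second.

\begin{lemma}\label{lem:GC}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\cU$ be Gaussian continuous. For every $\eps>0$ and all large $n$, it contains an $\eps2^{-n/2}$-net of at most $2^{2^n}$ points. Moreover, $\cU$ is Gaussian bounded.
\item Let $\mA\subset\R^\ell$, and let $\cU$ be a compact class of deterministic controls. The following are equivalent: \textup{(a)} $\cU$ is Gaussian continuous; \textup{(b)} $\mG$ has a continuous version on $\cU$; \textup{(c)} $\sup\{\mw(F):F\subset\cU\text{ finite},\ \diam F\le\eta\}\to0$ as $\eta\to0$.
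\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $\eta$ with $\gamma_\cU(\eta)<\eps$ and an admissible sequence witnessing this. Its $n$th set is an $\eps2^{-n/2}$-net as soon as $\eps2^{-n/2}<\eta$. In particular $\cU$ is bounded, so its metric is at most a constant times the truncated one, and $\gamma_\cU<\infty$.

In (ii), the implication from (a) to (b) is the case $\di X=u^\top\di W$, $d=\ell$, of Theorem~\ref{thm:version}, whose proof does not use (ii). Under (b), the modulus of continuity of $\mG$ tends to zero a.s.\ and is dominated by $2\sup_\cU|\mG|$, which is integrable by (G1). This gives (c). Under (c), compactness and (G3) allow us to cover $\cU$ by at most $2^{2^p}$ subsets with $\gamma_2<\eps$, for some $p=p(\eps)$. Use a singleton at each level $n\le p$. At a level $n>p$, use the union of the $(n-1)$th sets of admissible sequences for these subsets. Then $\gamma_\cU(\eta)\le\eta\sum_{n\le p}2^{n/2}+\sqrt2\,\eps$, and (a) follows.
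\end{proof}

\subsection{Systems and states}

\begin{definition}\label{def:system}
A \emph{system} consists of Borel maps $b:[0,T]\times\R^m\times\mA\times\R^{\ell'}\to\R^m$ and $\sigma:[0,T]\times\R^m\times\mA\to\R^{m\times d}$ such that, for a constant $L>0$ and all values of the arguments,
\begin{enumerate}[label=(S\arabic*)]
\item $|\sigma(t,0,a)|+[\sigma(t,\cdot,a)]_1\le L(1+|a|)$ and

$|b(t,0,a,c)|+[b(t,\cdot,a,c)]_1\le L(1+|a|+|c|)$;
\item $|\sigma(t,x,a)-\sigma(t,x,a')|\le L\jb x|a-a'|$ and

$|b(t,x,a,c)-b(t,x,a',c')|\le L\jb x(|a-a'|+|c-c'|)$.
\end{enumerate}
For $\beta\in(0,1]$, the system is \emph{of class $C^{1+\beta}$} if $\sigma$ is also differentiable in $x$ and
\begin{enumerate}[label=(S\arabic*),start=3]
\item $[D\sigma(t,\cdot,a)]_\beta\le L(1+|a|)$ and $\|D\sigma(t,\cdot,a)-D\sigma(t,\cdot,a')\|_\infty\le L|a-a'|$.
\end{enumerate}
\end{definition}

Bilinear systems are included, and no continuity in time is assumed. For each input, Picard iteration gives a pathwise unique solution $X^\theta$ of \eqref{eq:SDE}. Pathwise uniqueness up to a stopping time gives \emph{locality}: the states of two inputs with the same initial point agree a.s.\ on the event that their controls agree for almost every time.

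\section{A maximal inequality for families of It\^o equations}\label{sec:3}

We bound the supremum of a family of solutions by the chaining functional of their diffusion coefficients. The drifts are arbitrary processes of bounded variation, and the equations need not have unique solutions.

\subsection{Bounded coefficients}

Fix $\beta\in(1/2,1]$, $k\in\N$, $K\ge1$, and a countable pseudometric space $(I,\rho)$. For $i\in I$, let $G^i_t(y)\in\R^{k\times d}$ be predictable in $(\omega,t)$, and bounded and $\beta$-H\"older in $y\in\R^k$. Let $A^i$ and $Y^i$ be continuous adapted $\R^k$-valued processes with
\begin{equation}\label{eq:family}
Y^i=A^i+M^i,\qquad M^i=\int_0^\cdot G^i_s(Y^i_s)\dint W_s .
\end{equation}
Assume that a.s., for all $i,j\in I$,
\begin{equation}\label{eq:hyp}
|A^i_0|+\TV(A^i)\le K,\qquad\int_0^T\|G^i_t\|_\beta^2\dint t\le K^2,\qquad\int_0^T\|G^i_t-G^j_t\|_\infty^2\dint t\le\rho(i,j)^2 .
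\end{equation}

\begin{theorem}\label{thm:max}
There is a constant $C$, depending only on $\beta$, $k$ and $K$, such that
\[
P\Big[\sup_{i\in I}\|Y^i\|_\infty>C\big(\gamma_2(I,\rho)+r\big)\Big]\le e^{-r^2},\qquad r\ge1 .
\]
\end{theorem}

Since $\beta>1/2$, we can fix exponents $\kappa,\nu$, depending only on $\beta$, with
\[
\frac12\le\frac1{2\beta}<\kappa<\nu<1 .
\]
Put $N_n=\lfloor2^{\nu n}\rfloor$. For a continuous path $Z$, let
\[
V_n(Z;t)=\sup\sum_{l=1}^{N_n}|Z_{t_l}-Z_{s_l}|,
\]
where the supremum is over $0\le s_1\le t_1\le s_2\le\dots\le t_{N_n}\le t$. This is a seminorm in $Z$, and it is nondecreasing in $n$ and $t$.

\begin{lemma}\label{lem:variation}
There is $C_0=C_0(\beta,k,K)$ with the following property. Let $M$ be an $\R^k$-valued stochastic integral with $[M]_T\le4K^2$, and let $n\ge1$. With probability at least $1-k(n+1)e^{-8\cdot2^n}$,
\begin{equation}\label{eq:variation}
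V_n(M;t)\le C_02^{n/2}\big([M]_t^{1/2}+2^{-n}\big)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a real Brownian motion, and let $\alpha=1-1/(2\nu)\in(0,1/2)$. With the seminorm taken on $[0,1]$, H\"older's inequality gives $V_n(B;1)\le N_n^{1-\alpha}[B]_\alpha\le2^{n/2}[B]_\alpha$. Also, $V_n(B;1)$ is the supremum of the Gaussian variables $\sum_l\pm(B_{t_l}-B_{s_l})$, whose variances are at most one. Let $C'=E[[B]_\alpha]+4<\infty$. By (G1) and scaling,
\[
P\big[V_n(B;s^2)>C's2^{n/2}\big]\le e^{-8\cdot2^n},\qquad s>0 .
\]
Apply this to the Dambis--Dubins--Schwarz Brownian motion of each coordinate of $M$, for the $n+1$ values $s=2K2^{-q}$, $0\le q\le n$. Given $t$, the smallest of these values with $s^2\ge[M]_t$ is at most $2[M]_t^{1/2}+2K2^{-n}$. Summing over the coordinates proves \eqref{eq:variation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
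By Lemma~\ref{lem:gamma} and monotone convergence, we may assume that $I$ is finite. Write $\gamma=\gamma_2(I,\rho)$. Let $n_*\ge1$ be an integer that depends only on $\beta,k,K$ and is large enough for the three requirements marked $(*)$ below. Let $n_0$ be the least integer $n\ge n_*$ with $2^{n/2}\ge\gamma+r$, and put $\lambda=2^{n_0/2}$. Then $\lambda\le2^{n_*/2}(\gamma+r)$. Choose an admissible sequence with
\begin{equation}\label{eq:nets}
\sum_{n\ge0}2^{n/2}\rho(i,I_n)\le\lambda,\qquad i\in I .
\end{equation}
For $n\ge n_0$, set $\eps_n=2^{-\kappa(n-n_0)}\in[2^{-n},1]$. Fix $n_1>n_0$ with $|I|\le2^{2^{n_1}}$.

\emph{Step 1. Auxiliary martingales.} Let $n_0\le n<n_1$. Take an $\eps_n$-net $\Gamma_n$ of the ball of radius $2^n$ in $\R^k$, with $|\Gamma_n|\le(3\cdot4^n)^k$. A \emph{word} is a sequence $\mc=(\mc_1,\dots,\mc_{8^n})$ in $\Gamma_n$ that changes value fewer than $N_n$ times. A word is determined by the positions and values of its at most $N_n$ constant stretches. Hence the number of words is at most
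\[
(8^n|\Gamma_n|)^{N_n}<2^{2^n}.\tag{$*$}
\]
The inequality holds for large $n_*$ because $\nu<1$.

Fix $j\in I_n$ and write $g_t=\|G^j_t\|_\beta$. For $0\le l<8^n$, let $\tau_l$ be the first time that $\int_0^tg_s^2\dint s$ reaches $lK^28^{-n}$, or $T$ if it never does. Let $\tau_{8^n}=T$. We call $[\tau_{l-1},\tau_l]$ the $l$th \emph{cell}. The integral of $g^2$ over each cell is at most $K^28^{-n}$. A word defines the predictable step process $\mc(t)=\mc_l$, $t\in(\tau_{l-1},\tau_l]$.

Let $\widetilde G^j_t$ be the convolution of $G^j_t$ with a fixed smooth probability density supported in the ball of radius $\eps_n$. Its Lipschitz constant is at most a deterministic multiple of $g_t$, and
\begin{equation}\label{eq:mollify}
\|\widetilde G^j_t\|_\infty\le g_t,\qquad|\widetilde G^j_t(y)-G^j_t(y')|\le3g_t\eps_n^\beta\quad\text{if }|y-y'|\le2\eps_n .
\end{equation}
The equation
\[
M^{j,\mc}_t=\int_0^t\widetilde G^j_s\big(\mc(s)+M^{j,\mc}_s\big)\dint W_s
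\]
therefore has a pathwise unique solution, and $[M^{j,\mc}]_T\le K^2$. By pathwise uniqueness, outside one null set,
\begin{equation}\label{eq:causal}
M^{j,\mc}=M^{j,\mc'}\text{ on }[0,\tau_l]\quad\text{whenever $\mc$ and $\mc'$ have the same first $l$ letters.}
\end{equation}
Let $\cM_n$ consist of the zero martingale and the $M^{j,\mc}$ for all $j\in I_n$ and all words $\mc$. At the last level, put $\cM_{n_1}=\{0\}\cup\{M^i:i\in I\}$. In every case, $|\cM_n|\le2^{2^{n+1}}$.

\emph{Step 2. The good event.} Let $\Omega_0$ be the event that \eqref{eq:variation} holds at level $n$ for $M-M'$, for all $n_0\le n<n_1$ and all $(M,M')\in\cM_n\times\cM_{n+1}$. There are at most $2^{6\cdot2^n}\le e^{5\cdot2^n}$ such pairs at level $n$. By Lemma~\ref{lem:variation},
\[
P[\Omega_0^c]\le\sum_{n\ge n_0}k(n+1)e^{-3\cdot2^n}\le e^{-2^{n_0}}\le e^{-r^2}.\tag{$*$}
\]
Remove from $\Omega_0$ the null sets of \eqref{eq:family}, \eqref{eq:hyp} and \eqref{eq:causal}. Fix $\omega\in\Omega_0$ and $i\in I$. The rest of the proof is deterministic.

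Put $\delta_n=\rho(i,I_n)+5K\eps_n^\beta$ and $a_n=C_02^{n/2}(\delta_n+\delta_{n+1}+2^{-n})$. Since $\kappa\beta>1/2$,
\[
\sum_{n\ge n_0}2^{n/2}\eps_n^\beta=\lambda\sum_{q\ge0}2^{(1/2-\kappa\beta)q}\lesssim\lambda .
\]
Together with \eqref{eq:nets}, this gives
\begin{equation}\label{eq:sum}
K+\sum_{n\ge n_0}a_n\le C_1\lambda,
\end{equation}
where $C_1$ depends on $\beta,k,K$ but not on $n_*$. Since $\kappa<\nu$, we may require
\[
C_12^{\kappa n}<N_n\qquad\text{for all }n\ge n_*.\tag{$*$}
\]
As $\kappa>1/2$, we have $\lambda/\eps_n\le2^{\kappa n}$, and consequently
\begin{equation}\label{eq:budget}
C_1\lambda\le C_1\lambda/\eps_n<N_n\le2^n,\qquad n\ge n_0 .
\end{equation}

\emph{Step 3. Descending through the levels.} We claim that for each $n_0\le n\le n_1$ there is $M_{(n)}\in\cM_n$ such that, at $\omega$,
\begin{equation}\label{eq:claim}
[M^i-M_{(n)}]_T^{1/2}\le\delta_n .
\end{equation}
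Take $M_{(n_1)}=M^i$. Now let $n<n_1$, and suppose that $M_{(q)}$ has been found for $n<q\le n_1$. The definition of $\Omega_0$ gives $V_q(M_{(q+1)}-M_{(q)};T)\le a_q$ for $n<q<n_1$. Since $V_n\le V_q$,
\begin{equation}\label{eq:finer}
|Y^i_0|+V_n(Y^i-M_{(n+1)};T)\le K+\sum_{q>n}a_q .
\end{equation}

Choose $j\in I_n$ with $\rho(i,j)=\rho(i,I_n)$. We construct a word one letter at a time. Given the letters $\mc_1,\dots,\mc_l$, complete the sequence by repeating $\mc_l$, and write $D=Y^i-M^{j,\mc}$. For $l'\le l$, call the $l'$th cell \emph{bad} if $|D_t-\mc_{l'}|>2\eps_n$ for some $t$ in it, and \emph{good} otherwise. By \eqref{eq:causal}, later letters change neither $D$ on $[0,\tau_l]$ nor the status of the first $l$ cells. We maintain the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|D_0-\mc_1|\le\eps_n$. For $l'<l$, we have $\mc_{l'+1}=\mc_{l'}$ if the $l'$th cell is good, and $|D_{\tau_{l'}}-\mc_{l'+1}|\le\eps_n$ if it is bad.
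\item Fewer than $N_n$ of the first $l-1$ cells are bad.
\end{enumerate}
They ensure that the completed sequence is a word. For $l=1$ they can be arranged, because $|D_0|=|Y^i_0|\le K\le2^n$.

Assume that they hold for $l$, and let $p\le N_n$ be the number of bad cells among the first $l$. On a good cell, $|\mc(t)+M^{j,\mc}_t-Y^i_t|\le2\eps_n$. By \eqref{eq:mollify}, the integrand of $M^{j,\mc}$ thus differs from $G^j_t(Y^i_t)$ by at most $3g_t\eps_n^\beta$ on good cells, and by at most $2g_t$ on bad cells. Using \eqref{eq:hyp} to pass from $G^j$ to $G^i$, we obtain
\begin{equation}\label{eq:close}
[M^i-M^{j,\mc}]_{\tau_l}^{1/2}\le\rho(i,j)+3K\eps_n^\beta+2K(N_n8^{-n})^{1/2}\le\delta_n,
\end{equation}
since $(N_n8^{-n})^{1/2}\le2^{-n}\le\eps_n^\beta$. Hence $[M_{(n+1)}-M^{j,\mc}]_{\tau_l}^{1/2}\le\delta_n+\delta_{n+1}$. The definition of $\Omega_0$ now gives $V_n(M_{(n+1)}-M^{j,\mc};\tau_l)\le a_n$. Adding \eqref{eq:finer} and using \eqref{eq:sum},
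\begin{equation}\label{eq:residual}
|D_0|+V_n(D;\tau_l)\le C_1\lambda .
\end{equation}

Consider one of the $p$ bad cells, and a time $t$ in it at which $D$ is more than $2\eps_n$ away from the letter of that cell. Let $s$ be the right endpoint of the preceding bad cell, or $0$ if there is none. By (a), $D_s$ is within $\eps_n$ of the same letter, so $|D_t-D_s|>\eps_n$. These $p\le N_n$ intervals $[s,t]$ do not overlap. Therefore $p\eps_n\le C_1\lambda$ by \eqref{eq:residual}, and $p<N_n$ by \eqref{eq:budget}. This is (b) for $l+1$. Moreover, $|D_{\tau_l}|\le C_1\lambda\le2^n$, so a letter $\mc_{l+1}$ satisfying (a) exists.

The construction thus reaches $l=8^n$. There \eqref{eq:close} proves \eqref{eq:claim} with $M_{(n)}=M^{j,\mc}$.

\emph{Step 4. Summation.} Summing over all levels as in \eqref{eq:finer} gives $\|Y^i-M_{(n_0)}\|_\infty\le C_1\lambda$. Applying \eqref{eq:variation} to the pair $(M_{(n_0)},0)$ gives $\|M_{(n_0)}\|_\infty\le C_0(K+1)\lambda$. These bounds hold for all $i\in I$ and $\omega\in\Omega_0$, and $\lambda\le2^{n_*/2}(\gamma+r)$. The theorem follows.
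\end{proof}

\subsection{Coefficients of linear growth}\label{sec:linear}

Keep \eqref{eq:family} and \eqref{eq:hyp}, and adjoin continuous adapted $\R^m$-valued processes
\[
Z^i_t=Z^i_0+\int_0^tB^i_s\dint s+\int_0^tS^i_s(Y^i_s,Z^i_s)\dint W_s,
\]
where $B^i$ and $S^i(y,z)$ are predictable. Assume that there are predictable $h^i,g^i\ge0$ with $|Z^i_0|+\int_0^Th^i_t\dint t\le K$ and $\int_0^T(g^i_t)^2\dint t\le K^2$ such that, a.s.,
\begin{equation}\label{eq:hypZ}
\begin{gathered}
|B^i_t|\le h^i_t\jb{Z^i_t},\qquad\|S^i_t(\cdot,z)\|_\beta\le g^i_t\jb z,\qquad[S^i_t(y,\cdot)]_1\le g^i_t,\\
\int_0^T\sup_{y,z}\frac{|S^i_t(y,z)-S^j_t(y,z)|^2}{\jb z^2}\dint t\le\rho(i,j)^2 .
\end{gathered}
\end{equation}

\begin{corollary}\label{cor:linear}
There is a constant $C$, depending only on $\beta,k,m$ and $K$, such that
\[
P\Big[\sup_{i\in I}\|Z^i\|_\infty>e^{C(\gamma_2(I,\rho)+r)}\Big]\le e^{-r^2},\qquad r\ge1 .
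\]
\end{corollary}

\begin{proof}
Let $\Psi(z)=(\log\jb z,z/\jb z)$. Then $|D\Psi(z)|\lesssim\jb z^{-1}$ and $|D^2\Psi(z)|\lesssim\jb z^{-2}$. By It\^o's formula, the drift of $\Psi(Z^i)$ is bounded by a constant times $h^i+(g^i)^2$, and its diffusion integrand is $D\Psi(Z^i)S^i(Y^i,Z^i)$. We express this integrand in the new coordinates.

For $(\xi,w)\in\R\times\R^m$, put $\zeta=e^\xi w$ and $\varphi=e^{-2\xi}+|w|^2$. Thus $\zeta\circ\Psi$ is the identity and $\varphi\circ\Psi=1$. Choose a smooth function $\chi$ with compact support in $(1/2,2)$ and $\chi(1)=1$, and define
\[
\widehat S^i_t(y,\xi,w)=\chi(\varphi)\,D\Psi(\zeta)\,S^i_t(y,\zeta).
\]
The diffusion integrand of $\Psi(Z^i)$ is $\widehat S^i(Y^i,\Psi(Z^i))$.

On $\{1/2<\varphi<2\}$, we have $|D\varphi|\lesssim1$. There also $|D\zeta|\lesssim e^\xi\lesssim\jb\zeta$, because $\jb\zeta^2=e^{2\xi}\varphi$. By \eqref{eq:hypZ} and the product rule, $\widehat S^i_t$ is bounded, $\beta$-H\"older in $y$, and Lipschitz in $(\xi,w)$, each with a constant $\lesssim g^i_t$. So $\|\widehat S^i_t\|_\beta\lesssim g^i_t$. Similarly, $\int_0^T\|\widehat S^i_t-\widehat S^j_t\|_\infty^2\dint t\lesssim\rho(i,j)^2$. Theorem~\ref{thm:max} therefore applies to $(Y^i,\Psi(Z^i))$, with a larger $K$ and a constant multiple of $\rho$. Its bound on the coordinate $\log\jb{Z^i}$ gives the assertion.
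\end{proof}

\section{Boundedness and continuity of the state map}\label{sec:4}

We apply Corollary~\ref{cor:linear} to the states and then to their difference quotients. Fix a system. For $R\ge1$, an \emph{$R$-family over $\cU$} is a countable set $\Theta$ of inputs of norm at most $R$, whose diffusion controls lie in a class $\cU$ with $\gamma_\cU\le R$. Constants in this section may depend on the system, $T$ and $R$, but not otherwise on $\Theta$ or $\cU$.

\subsection{Uniform estimates}

\begin{theorem}\label{thm:bounded}
There is $C<\infty$ such that every $R$-family $\Theta$ satisfies
\[
P\Big[\sup_{\theta\in\Theta}\|X^\theta\|_\infty>e^{Cr}\Big]\le e^{-r^2},\qquad r\ge1 .
\]
\end{theorem}

\begin{proof}
Use Corollary~\ref{cor:linear} with $I=\Theta$, $\beta=1$, $Y^\theta=0$, $Z^\theta=X^\theta$, and $S^\theta_t(y,z)=\sigma(t,z,u_t)$. By (S1) and (S2), the conditions \eqref{eq:hypZ} hold with $g^\theta\lesssim1+|u|$, $h^\theta\lesssim1+|u|+|v|$, and $\rho(\theta,\theta')=L\|u-u'\|_2$. Lemma~\ref{lem:gamma} gives $\gamma_2(\Theta,\rho)\le9LR$.
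\end{proof}

The modulus of continuity of the state map on $\Theta$ is
\[
\Delta_\Theta(\eta)=\sup\big\{\|X^\theta-X^{\theta'}\|_\infty:\theta,\theta'\in\Theta,\ \|\theta-\theta'\|\le\eta\big\}.
\]

\begin{theorem}\label{thm:modulus}
Let the system be of class $C^{1+\beta}$ with $\beta>1/2$. For every $\eps>0$, there is $C_\eps<\infty$ such that, for every $R$-family $\Theta$ over $\cU$ and every $\eta>0$,
\begin{equation}\label{eq:modulus}
P\big[\Delta_\Theta(\eta)>C_\eps\big(\eta+\gamma_\cU(\eta)\big)\big]\le\eps .
\end{equation}
If $b$ and $\sigma$ vanish for $x$ outside a fixed ball, then also
\begin{equation}\label{eq:modulustail}
P\big[\Delta_\Theta(\eta)>e^{Cr}\big(\eta+\gamma_\cU(\eta)\big)\big]\le e^{-r^2},\qquad r\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. The equation for difference quotients.} Suppose first that the coefficients vanish outside a ball, so that the factor $\jb x$ in (S2) can be replaced by a constant. Put $\delta=\eta+\gamma_\cU(\eta)$. Let $I$ be the set of pairs $i=(\theta,\theta')$ in $\Theta$ with $\|\theta-\theta'\|\le\eta$, and define
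\[
Y^i=(X^\theta,X^{\theta'}),\qquad Z^i=\delta^{-1}(X^\theta-X^{\theta'}).
\]
For $y=(y_1,y_2)$, the diffusion coefficient $G^i_t(y)$ of $Y^i$ has the two blocks $\sigma(t,y_1,u_t)$ and $\sigma(t,y_2,u'_t)$. That of $Z^i$ is
\begin{equation}\label{eq:quotient}
S^i_t(y,z)=\int_0^1D\sigma\big(t,y_2+s(y_1-y_2),u_t\big)z\dint s+\frac{\sigma(t,y_2,u_t)-\sigma(t,y_2,u'_t)}\delta .
\end{equation}
The first two bounds in \eqref{eq:hyp} follow from (S1). By (S1)--(S3), the first line of \eqref{eq:hypZ} holds with
\[
g^i\lesssim1+|u|+\delta^{-1}|u-u'|,\qquad h^i\lesssim1+|u|+|v|+\delta^{-1}\big(|u-u'|+|v-v'|\big).
\]
Since $\|\theta-\theta'\|\le\delta$, we have $|Z^i_0|\le1$, and $K$ can be chosen independently of $i$ and $\eta$.

\emph{Step 2. The metric.} Let $j=(\tilde\theta,\tilde\theta')$ be a second pair, with diffusion controls $\tilde u,\tilde u'$. By (S2), $\|G^i_t-G^j_t\|_\infty\lesssim|u_t-\tilde u_t|+|u'_t-\tilde u'_t|$. By (S3), the first terms of \eqref{eq:quotient} for $i$ and $j$ differ by at most $L|u_t-\tilde u_t||z|$. The second terms differ by at most a constant times
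\[
\delta^{-1}\min\big\{|u_t-\tilde u_t|+|u'_t-\tilde u'_t|,\ |u_t-u'_t|+|\tilde u_t-\tilde u'_t|\big\},
\]
and the second entry of this minimum has $L^2$-norm at most $2\eta$. We may therefore take for $\rho(i,j)$ a constant multiple of
\[
\|u-\tilde u\|_2+\|u'-\tilde u'\|_2+\delta^{-1}\big(\|u-\tilde u\|_2\wedge\eta\big)+\delta^{-1}\big(\|u'-\tilde u'\|_2\wedge\eta\big).
\]
By Lemma~\ref{lem:gamma}, $\gamma_2(I,\rho)\lesssim\gamma_\cU+\delta^{-1}\gamma_\cU(\eta)\le R+1$. Corollary~\ref{cor:linear} now yields \eqref{eq:modulustail}.

\emph{Step 3. Localization.} For a general system, Theorem~\ref{thm:bounded} provides a radius $\Lambda$ with $P[\sup_\Theta\|X^\theta\|_\infty\ge\Lambda]\le\eps/2$. Multiply $b$ and $\sigma$ by a smooth compactly supported function of $x$ that equals one on the ball of radius $\Lambda$. The new system is again of class $C^{1+\beta}$. Its states agree with the original ones a.s.\ on $\{\sup_\Theta\|X^\theta\|_\infty<\Lambda\}$. Applying \eqref{eq:modulustail} to it, with $e^{-r^2}\le\eps/2$, proves \eqref{eq:modulus}.
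\end{proof}

\subsection{The continuous version}

\begin{theorem}\label{thm:version}
Let the system be of class $C^{1+\beta}$ with $\beta>1/2$, and let $\cU$ be a Gaussian continuous class of deterministic controls. The state map has a version
\[
\R^m\times\cU\times\cV\ni\theta\longmapsto\hX^\theta(\omega)\in C([0,T];\R^m)
\]
that is uniformly continuous on bounded sets for every $\omega$. If $\theta=(x,u,v)$ is a predictable input with $u(\omega)\in\cU$ a.s., then
\begin{equation}\label{eq:substitution}
X^\theta(\omega)=\hX^{x,u(\omega),v(\omega)}(\omega)\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. Construction.} By Lemma~\ref{lem:GC}(i), $\cU$ is totally bounded and $\gamma_\cU<\infty$. Let $\Theta$ be a countable dense subset of $\R^m\times\cU\times\cV$, and let $\Theta_R$ be its part of norm at most $R$. By Theorem~\ref{thm:modulus}, $\Delta_{\Theta_R}(\eta)\to0$ in probability as $\eta\to0$. The convergence is monotone, so it holds a.s., simultaneously for all large integers $R$. On this event, extend the state map from $\Theta$ by continuity, and put $\hX=0$ elsewhere. The same argument for $\Theta\cup\{\theta\}$ shows that $\hX^\theta=X^\theta$ a.s.\ for each deterministic $\theta$.

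\emph{Step 2. Substituting the diffusion control.} Suppose first that $\omega\mapsto v(\omega)\in\cV$ takes finitely many values. Given $\eps\in(0,1)$, Lemma~\ref{lem:GC}(i) provides $n$ and an $\eta$-net $F\subset\cU$ with $\eta=\eps2^{-n/2}$ and $|F|\le2^{2^n}$. For $w\in F$, let $u^w$ equal $w$ up to the stopping time
\[
\inf\Big\{t:\int_0^t|u_s-w_s|^2\dint s>\eta^2\Big\}\wedge T,
\]
and equal $u$ afterwards. Then $\|u^w-u\|_2\le\eta$. By \eqref{eq:finite}, the class $\cU'=\{u\}\cup\{u^w:w\in F\}$ satisfies $\gamma_{\cU'}(\eta)\le\gamma_{\cU'}\le9\eps$. The constant in Theorem~\ref{thm:modulus} does not depend on this class, so
\[
\max_{w\in F}\|X^{x,u^w,v}-X^{x,u,v}\|_\infty\longrightarrow0\qquad\text{in probability as }\eps\to0 .
\]
Let $w\in F$ be a nearest point to $u(\omega)$. Then $u^w(\omega)=w$, and locality gives $X^{x,u^w,v}(\omega)=\hX^{x,w,v(\omega)}(\omega)$ for a.e.\ $\omega$. Since $w$ is within $\eta$ of $u(\omega)$, continuity of $\hX$ proves \eqref{eq:substitution}.

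\emph{Step 3. Substituting the drift control.} For general $v$, choose predictable step processes $v^n$, each with finitely many possible paths, such that $\int_0^T|v^n_t-v_t|\dint t\to0$ a.s. The usual stability of Lipschitz equations gives $X^{x,u,v^n}\to X^{x,u,v}$ uniformly in probability. Step~2 and continuity of $\hX$ give \eqref{eq:substitution}.
\end{proof}

\begin{remark}
In the setting of Theorem~\ref{thm:version}, let $\cK\subset\cU\times\cV$ be compact, and let $\Phi$ be a continuous cost on $C([0,T];\R^m)\times\cK$. The pathwise value
\[
\min_{(u,v)\in\cK}\Phi(\hX^{x,u,v},u,v)
\]
is attained and is a finite random variable. It is the a.s.\ limit of the minima over the first $n$ terms of any dense sequence in $\cK$. By \eqref{eq:substitution}, it is a.s.\ at most the cost of each predictable control with paths in $\cK$.
\end{remark}

\begin{example}
Let $\mA=\R$, let $(e_n)$ be an orthonormal sequence in $L^2[0,T]$, and let $\lambda_n\to0$. Take $\cU=\{\sum_n\alpha_n\lambda_ne_n:\sum_n\alpha_n^2\le1\}$. The supremum of $\mG$ over the finite sums in $\cU$ is $(\sum_n\lambda_n^2\mG(e_n)^2)^{1/2}$. If $\sum_n\lambda_n^2=\infty$, the class is not Gaussian bounded. If $\sum_n\lambda_n^2<\infty$, the series for $\mG$ converges uniformly on $\cU$, and Theorem~\ref{thm:version} applies. The $e_n$ may be essentially unbounded on every interval, in which case they have infinite $q$-variation for every $q$.
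\end{example}

\begin{example}\label{ex:feedback}
Let $\mA$ be a closed separable subspace of $C_b^{1+\beta}(\R^m;\R^{m\times d})$, and let $\sigma(t,x,a)=a(x)$. This coefficient satisfies (S1)--(S3), and a diffusion control is now a time-dependent coefficient field. For $\beta>1/2$, Theorem~\ref{thm:version} gives a.s.\ continuous dependence of the solution on the diffusion coefficient itself, over any class that is Gaussian continuous for the norm of $L^2([0,T];C_b^{1+\beta})$.
\end{example}

\section{Necessity of the assumptions}\label{sec:5}

We show that neither the conditions on the control class nor the threshold $3/2$ can be weakened.

\subsection{The Gaussian conditions}

In this subsection, $\mA\subset\R^\ell$ and $\cU$ is a compact class of deterministic controls.

\begin{proposition}\label{prop:GBnecessary}
If $\cU$ is not Gaussian bounded, the states of the system $\di X=u\dint W^1$ in $\R^\ell$, started at zero, are a.s.\ unbounded over every countable dense subset of $\cU$.
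\end{proposition}

\begin{proof}
By (G3), $\mw(\cU)=\infty$. Since $\mw(\cU)$ is at most the sum of the widths of the $\ell$ coordinate projections of $\cU$, one of these has infinite width. The corresponding coordinate of $X_T$ is the isonormal process on that projection, and (G1) applies.
\end{proof}

For continuity, every nondegenerate system detects the Gaussian condition.

\begin{theorem}\label{thm:converse}
Consider a system of class $C^{1+\beta}$, $\beta\in(0,1]$, such that for some $c_0>0$,
\begin{equation}\label{eq:nondegenerate}
|\sigma(t,y,a)-\sigma(t,y,a')|\ge c_0|a-a'|\qquad\text{for all }t,y,a,a'.
\end{equation}
If $u\mapsto X^{x,u,v}\in C([0,T];\R^m)$ has a continuous version on $\cU$ for some $(x,v)\in\R^m\times\cV$, then $\cU$ is Gaussian continuous.
\end{theorem}

\begin{proof}
Write $X^u$ for the continuous version. Its range is compact in $C([0,T];\R^m)$. Hence $\Xi=\sup_u\|X^u\|_\infty$ is finite, and $\osc(h)=\sup_u\sup_{|t-s|\le h}|X^u_t-X^u_s|$ tends to zero with $h$. Let $\eps>0$ be a constant, depending only on $c_0$, $m$ and $L$, to be fixed in Step~3. Choose $h$ with $T/h\in\N$ and $P[\osc(h)\ge\eps]\le1/4$. Suppose that $\cU$ is not Gaussian continuous.

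\emph{Step 1. Small sets of fixed width.} By Lemma~\ref{lem:GC}(ii), there are finite sets $F_n\subset\cU$ of diameter at most $\eta_n\to0$ whose widths stay bounded away from zero. Divide $[0,T]$ into intervals $J$ of length $h$. Since $\mw(F_n)\le\sum_J\mw(F_n1_J)$, after passing to a subsequence there are one interval $J=[s,s+h]$ and $\delta>0$ with $\mw(F_n1_J)\ge\delta\ge\eta_n$ for all $n$. Deleting one point lowers the width by at most $\eta_n$, and singletons have width zero. Passing to subsets, we may thus assume
\begin{equation}\label{eq:width}
\delta\le\mw(F_n1_J)\le2\delta .
\end{equation}

Pick $\bar u\in F_n$, and write $\bar X=X^{\bar u}$, $\xi=\bar X_s$, and $Z^u=X^u-\bar X$, suppressing $n$. Put $\Sigma^u_t(y)=\sigma(t,y,u_t)-\sigma(t,y,\bar u_t)$. For $u\in F_n$, we have on $J$
\begin{equation}\label{eq:decomposition}
Z^u-Z^u_s=A^u+N^u+Q^u+R^u,
\end{equation}
where $A^u$ is the difference of the drift integrals from time $s$, and
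\begin{gather*}
N^u=\int_s^\cdot\Sigma^u_t(\xi)\dint W_t,\qquad Q^u=\int_s^\cdot\big(\Sigma^u_t(\bar X_t)-\Sigma^u_t(\xi)\big)\dint W_t,\\
R^u=\int_s^\cdot\big(\sigma(t,\bar X_t+Z^u_t,u_t)-\sigma(t,\bar X_t,u_t)\big)\dint W_t .
\end{gather*}
Below, all maxima are over $u\in F_n$. Uniform continuity of the version gives $\max\|Z^u\|_\infty\to0$ a.s. By (S1) and (S2), also $\max\|A^u\|_\infty\to0$ a.s.

\emph{Step 2. The Gaussian term.} Conditionally on $\cF_s$, the family $(N^u_{s+h})_u$ is centered Gaussian. Form the sum of independent copies of its $m$ coordinate processes. By \eqref{eq:nondegenerate}, the increments of this sum have variance at least $c_0^2\|(u-u')1_J\|_2^2$. By (G2) and \eqref{eq:width}, its expected maximum is at least $c_0\delta$. Therefore
\[
E\big[\max|N^u_{s+h}|\,\big|\,\cF_s\big]\ge c_0\delta/m .
\]
By (S2), the conditional variance of $N^u_{s+h}$ in any unit direction is at most $L^2\jb\xi^2\eta_n^2\le L^2\jb\Xi^2\eta_n^2$. This tends to zero a.s., so (G1) gives
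\begin{equation}\label{eq:Nlarge}
P\big[\max|N^u_{s+h}|\ge c_0\delta/(2m)\big]\longrightarrow1 .
\end{equation}

\emph{Step 3. The error from freezing the state.} Stop $Q^u$ at the first time in $J$ at which $|\bar X-\xi|\ge\eps$. By (S3), the stopped integrands for $u$ and $u'$ differ by at most $L\eps|u_t-u'_t|$, and the integrand for $\bar u$ vanishes. Apply Theorem~\ref{thm:max} on $J$ to the stopped processes $Q^u/(L\eps\delta)$. The coefficients do not depend on the space variable, and we can take $\beta=K=1$, $r=2$, and $\rho(u,u')=\delta^{-1}\|(u-u')1_J\|_2$. By (G3) and \eqref{eq:width}, $\gamma_2(F_n,\rho)$ is bounded by a universal constant. Thus, for a constant $C_2$ depending only on $m$,
\begin{equation}\label{eq:Qsmall}
P\big[\max|Q^u_{s+h}|>C_2L\eps\delta\big]\le e^{-4}+P[\osc(h)\ge\eps]<1/2 .
\end{equation}
We fix $\eps=c_0/(4mC_2L)$.

\emph{Step 4. The nonlinear remainder.} Fix $\Lambda<\infty$ and $\varrho\in(0,1)$. Let $\tau$ be the first time in $J$ at which $|\bar X|\ge\Lambda$ or $\max|Z^u|\ge\varrho$, with $\tau=s+h$ if there is none. Let $\pi$ be the projection of $\R^m$ onto the closed ball of radius $\varrho$. On $J$, the processes
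\[
Y^u=1_{\{\tau>s\}}\big(Z^u,\varrho^{-1/4}R^u\big)_{\cdot\wedge\tau}
\]
satisfy \eqref{eq:family} with
\[
G^u_t(z,z')=1_{(s,\tau]}(t)\begin{pmatrix}\sigma(t,\bar X_t+\pi z,u_t)-\sigma(t,\bar X_t,\bar u_t)\\[2pt]\varrho^{-1/4}\big(\sigma(t,\bar X_t+\pi z,u_t)-\sigma(t,\bar X_t,u_t)\big)\end{pmatrix}.
\]
We have $\|\pi\|_\infty\le\varrho$ and $[\pi]_{3/4}\le2\varrho^{1/4}$. So (S1)--(S3) give
\[
\|G^u_t\|_{3/4}\lesssim1+|u_t|+|\bar u_t|,\qquad\|G^u_t-G^{u'}_t\|_\infty\lesssim|u_t-u'_t|,
\]
with constants that depend on $\Lambda$ but not on $\varrho$ or $n$. The initial values and the variations of the drifts are bounded in the same way. By Theorem~\ref{thm:max} with exponent $3/4$, together with (G3) and \eqref{eq:width},
\[
P\big[\max|R^u_\tau|>C_\Lambda\varrho^{1/4}r\big]\le e^{-r^2},\qquad r\ge1,
\]
where $C_\Lambda$ is independent of $\varrho$ and $n$. Moreover, $\limsup_nP[\tau<s+h]\le P[\Xi\ge\Lambda]$. Let $n\to\infty$, then $\varrho\to0$, and then $r,\Lambda\to\infty$. It follows that $\max|R^u_{s+h}|\to0$ in probability.

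By \eqref{eq:decomposition}, we now have $\max|N^u_{s+h}+Q^u_{s+h}|\to0$ in probability. By \eqref{eq:Nlarge} and \eqref{eq:Qsmall}, however, this maximum is at least $c_0\delta/(4m)$ with probability at least $1/2-o(1)$. This contradiction proves the theorem.
\end{proof}

\subsection{The smoothness threshold}

Take $T=1$, $d=\ell'=1$, and $\beta\in(0,1/2)$. Let $\psi$ be smooth, supported in $[-2,2]$, and equal to one on $[-1,1]$. Consider the function equal to $z^\beta y\,\psi(y/z)$ for $z>0$ and to zero for $z\le0$. It is smooth away from the origin and positively homogeneous of degree $1+\beta$, so it has a $\beta$-H\"older gradient. Multiply it by a smooth compactly supported function equal to one on $[-2,2]^2$, and call the result $\varsigma$. Then
\begin{equation}\label{eq:example}
\di Z_t=v_t\dint t,\qquad\di Y_t=\varsigma(Z_t,Y_t)\dint W_t
\end{equation}
is a system of class $C^{1+\beta}$ for $X=(Z,Y)$, and $\varsigma(z,y)=z^\beta y$ when $|y|\le z\le1$.

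\begin{theorem}\label{thm:sharp}
For the system \eqref{eq:example}, every version of $(x,v)\mapsto X^{x,v}$ is a.s.\ discontinuous on $\R^2\times\{v\in\cV:|v|\le2\}$.
\end{theorem}

\begin{proof}
\emph{Step 1. A control fitted to the noise.} Fix an integer $q$ with $q(1/2-\beta)\ge2$, and let $f_*(t)=t^q/q$. For $j\ge1$, divide $J_j=[2^{-j},2^{1-j}]$ into $2^{(q-1)j}$ cells of length $h_j=2^{-qj}$. On $J_j$, the function $f_*$ is comparable to $h_j$. For a cell $D\subset J_j$, define
\[
\Lambda_D(t)=\dist(t,\R\setminus D),\qquad\phi_D=(f_*+\Lambda_D)^\beta-f_*^\beta,\qquad\xi_D=\int_0^1\phi_D\dint W .
\]
The function $\phi_D$ vanishes off $D$, satisfies $0\le\phi_D\le h_j^\beta$, and is at least a constant times $h_j^\beta$ on the middle half of $D$. So the $\xi_D$ are independent centered Gaussian variables, with variances comparable to $h_j^{1+2\beta}$. For $S_j=\sum_{D\subset J_j}\xi_D^+$, there is thus $c>0$ with
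\[
E[S_j]\ge c\,2^{-j}h_j^{\beta-1/2}\ge c\,2^j,\qquad\Var(S_j)\le1 .
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, a.s.\ $S_j\ge c\,2^{j-1}$ for all large $j$.

Define the random functions
\[
f=f_*+\sum_{D:\,\xi_D>0}\Lambda_D,\qquad f_n(t)=f(t\vee2^{-n}),\quad n\ge1 .
\]
They are $2$-Lipschitz, and $0<f_n\le1$. Moreover, $f_n(0)\to0$ and $f_n'\to f'$ in $L^1$. Each $f_n$ belongs to a finite deterministic set $\cG_n$, consisting of the functions obtained from all possible choices of the cells in $[2^{-n},1]$.

\emph{Step 2. Growth of the stochastic exponential.} For deterministic $g\in\bigcup_n\cG_n$, put
\[
H^g_t=\int_0^tg^\beta\dint W-\frac12\int_0^tg^{2\beta}\dint s,
\]
and let $H^n$ be this process evaluated at $g=f_n$. We claim that there is an a.s.\ finite random variable $\Gamma$ with
\begin{equation}\label{eq:growth}
H^n_1-H^n_t\ge\log\frac1{f_n(t)}-\Gamma\qquad\text{for all }n\ge1\text{ and }t\in[0,1].
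\end{equation}

Let $t\in J_j$ with $j\le n$. The stochastic integral in $H^n_1-H^n_t$ is the sum of three terms: $\int_t^1f_*^\beta\dint W$, the sum of $\xi_D^+$ over the cells contained in $[t,1]$, and the integral of at most one $\phi_D$ over part of its cell. The first term is bounded in $t$. So is the third, because Doob's inequality gives
\[
E\Big[\sum_D\sup_{t}\Big|\int_0^t\phi_D\dint W\Big|^2\Big]\le4 .
\]
Hence $H^n_1-H^n_t\ge S_{j-1}-\Gamma'$, where $S_0=0$ and $\Gamma'$ is a.s.\ finite and does not depend on $n$, $j$ or $t$. On the other hand, $\log(1/f_n(t))\le qj\log2+\log q$. Since $S_j$ grows exponentially, \eqref{eq:growth} follows for $t\ge2^{-n}$. For $t\le2^{-n}$, the function $f_n$ is constant, and $|H^n_{2^{-n}}-H^n_t|\le2\|W\|_\infty+1$. Enlarging $\Gamma$ proves the claim.

\emph{Step 3. Two sequences of inputs with the same limit.} For deterministic $g\in\bigcup_n\cG_n$ and rational $y\ge0$, consider the input $\theta(g,y)=((g(0),y),g')$. By pathwise uniqueness up to a stopping time, its state equals $(g,y\exp H^g)$ a.s.\ on the event that $y\exp H^g<g$ on $[0,1]$. These inputs form a countable set. Any version of the state map therefore has this property for all of them at once, outside one null set.

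Choose rational $y_n>0$ with $1/4\le y_n\exp(H^n_1+\Gamma)\le1/2$. By \eqref{eq:growth}, $y_n\exp H^n_t\le f_n(t)/2$ for all $t$. In particular $y_n\to0$, and the state of $\theta(f_n,y_n)$ satisfies
\[
Y_1=y_n\exp H^n_1\ge e^{-\Gamma}/4 .
\]
The state of $\theta(f_n,0)$ satisfies $Y_1=0$. Both sequences of inputs converge to $((0,0),f')$, so the version is discontinuous at that point.
\end{proof}

\begin{remark}
The same construction shows that Theorem~\ref{thm:max} fails for $\beta<1/2$, even when $\rho=0$. Indeed, the solutions of $\di Z=g'\dint t$, $\di Y=(|Z|\wedge1)^\beta\dint W$ started at $(g(0),0)$ are a.s.\ unbounded over $g\in\bigcup_n\cG_n$, by \eqref{eq:growth} with $t=0$.
\end{remark}

\section{Conclusion}\label{sec:6}

For a nondegenerate system with more than $3/2$ derivatives, the state map has a continuous version on a compact class of controls exactly when the class is Gaussian continuous (Theorems~\ref{thm:version} and~\ref{thm:converse}). For boundedness over all Lipschitz systems, the exact condition is Gaussian boundedness (Theorem~\ref{thm:bounded} and Proposition~\ref{prop:GBnecessary}). In both cases, only the $L^2$-geometry of the class matters.

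With fewer than $3/2$ derivatives, a bounded drift control fitted to the noise can destroy continuity (Theorem~\ref{thm:sharp}). Our arguments do not decide the case of exactly $3/2$ derivatives.

\begin{thebibliography}{99}
\small

\bibitem{AC} A.~L. Allan and S.~N. Cohen. Pathwise stochastic control with applications to robust filtering. \emph{Ann. Appl. Probab.} 30 (2020), 2274--2310.

\bibitem{BDFF} P.~Bank, J.~R. Dause, F.~de~Feo and P.~K. Friz. Duality for stochastic control with non-Markovian random coefficients. arXiv:2609.05101 (2026).

\bibitem{BPS} S.~Ben-David, D.~P\'al and S.~Shalev-Shwartz. Agnostic online learning. In \emph{Proceedings of the 22nd Conference on Learning Theory} (2009).

\bibitem{BM} R.~Buckdahn and J.~Ma. Pathwise stochastic control problems and stochastic HJB equations. \emph{SIAM J. Control Optim.} 45 (2007), 2224--2256.

\bibitem{CCI} T.~Cass, D.~Crisan and A.~Iannucci. Pathwise optimal control and rough fractional Hamilton--Jacobi--Bellman equations for rough-fractional dynamics. arXiv:2411.05488.

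\bibitem{CvW} S.~Cox and J.~van Winden. Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter. arXiv:2409.13615.

\bibitem{Davie} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008), abm009.

\bibitem{DB} M.~H.~A. Davis and G.~Burstein. A deterministic approach to stochastic optimal control with application to anticipative control. \emph{Stochastics Stochastics Rep.} 40 (1992), 203--256.

\bibitem{DFG} J.~Diehl, P.~K. Friz and P.~Gassiat. Stochastic control with rough paths. \emph{Appl. Math. Optim.} 75 (2017), 285--315.

\bibitem{Dudley} R.~M. Dudley. The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} 1 (1967), 290--330.

\bibitem{Khas} R.~Z. Khasminskii. Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems. \emph{Theory Probab. Appl.} 12 (1967), 144--147.

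\bibitem{Kunita} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{LLQ} M.~Ledoux, T.~Lyons and Z.~Qian. L\'evy area of Wiener processes in Banach spaces. \emph{Ann. Probab.} 30 (2002), 546--578.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LS} P.-L. Lions and P.~E. Souganidis. Fully nonlinear stochastic partial differential equations: non-smooth equations and applications. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998), 735--741.

\bibitem{Nishiyama} Y.~Nishiyama. A maximal inequality for continuous martingales and $M$-estimation in a Gaussian white noise model. \emph{Ann. Statist.} 27 (1999), 675--696.

\bibitem{RST} A.~Rakhlin, K.~Sridharan and A.~Tewari. Sequential complexities and uniform martingale laws of large numbers. \emph{Probab. Theory Related Fields} 161 (2015), 111--153.

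\bibitem{Rogers} L.~C.~G. Rogers. Pathwise stochastic optimal control. \emph{SIAM J. Control Optim.} 46 (2007), 1116--1132.

\bibitem{Scheutzow} M.~Scheutzow. Chaining techniques and their application to stochastic flows. In \emph{Trends in Stochastic Analysis}. Cambridge University Press, 2009. arXiv:0804.1263.

\bibitem{Tal87} M.~Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159 (1987), 99--149.

\bibitem{Tal14} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\bibitem{vdVvZ} A.~van der Vaart and H.~van Zanten. Donsker theorems for diffusions: necessary and sufficient conditions. \emph{Ann. Probab.} 33 (2005), 1422--1451.

\end{thebibliography}

\end{document}
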